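\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newenvironment{proof}{\noindent\textbf{Proof}:}{\hfill\rule{4pt}{8pt}\medskip}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\CL}{\mathrm{CL}}

\begin{document}

\title{Local and nonlocal conservation laws of the Hunter--Saxton equation: a complete classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In characteristic variables, the Hunter--Saxton (HS) equation $u_{xt}=2uu_{2x}+u_x^2$ consists of two free jet spaces joined by three potentials. From this form all its local conservation laws are determined, for any order and any dependence on $x$, $t$ and $t$-derivatives, near points where $u_xu_{2x}\neq0$. Each is equivalent to the sum of two laws built from characteristic integrals and a combination of exactly three exceptional laws, and the trivial ones are identified. More generally, near generic points of any Darboux integrable hyperbolic system, and of any irreducible finite-dimensional covering of the HS equation, the conservation laws modulo those given by integrals are shown to form the second cohomology of the Vessiot Lie algebra. The conservation laws of the Calogero equation are classified for every analytic nonlinearity. These results settle the conservation law part of a problem posed by Tian and Liu [arXiv:1501.03666].
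\end{abstract}

\section{Introduction}
The Hunter--Saxton (HS) equation
\begin{equation}\label{hs}
u_{xt}=2uu_{2x}+u_x^2,
\end{equation}
with $u_{jx}=\partial^ju/\partial x^j$, arose as an asymptotic model of waves in nematic liquid crystals \cite{HS}. It is bi-Hamiltonian \cite{HZ}, it can be solved by quadratures \cite{Cal,Pav}, and a contact transformation takes it to a linear Euler--Poisson equation \cite{Mor04}.

Its conserved densities are unusually abundant. Wang \cite{Wang} constructed families with free parameters from the variables
\[
r_1=-u_x^{-1},\qquad r_{k+1}=u_x^{-2}D_xr_k\quad(k\geq1),
\]
and pointed out that they are not complete, since $u_x^{-1}$ is also conserved. Tian and Liu \cite{TL} proved that the densities $F(u_x,\dots,u_{nx})$ whose flux is exactly $2uF$ are the functions $u_x^2G(r_2,\dots,r_n)$. They also gave a second local family, and a nonlocal one involving a single potential. Later, Morozov \cite{Mor20} obtained cosymmetries of arbitrarily high order for the generalized HS equation. These results either construct conservation laws or prescribe their form. Tian and Liu asked how to find all conserved densities and symmetries, and what can be said about the symmetries generated by their second family.

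We determine all conservation laws, with no assumption on the order of the density or the form of the flux. The starting point is that \eqref{hs} is Darboux integrable: each of its two characteristic derivatives has nontrivial integrals, and each integral is a conservation law. For the Liouville equation there are no other conservation laws, as Sakovich showed by means of Noether's theorem \cite{Sak} (see also \cite{Sta}). For the HS equation there are others. We prove that for any Darboux integrable system the conservation laws modulo integrals form the space $H^2(\g)$, where $\g$ is a finite-dimensional Lie algebra attached to the system. For the HS equation $\g=\mathbb{R}^3$, and so exactly three further laws exist. No Lagrangian is needed, and the result applies equally after finitely many potentials or pseudopotentials have been adjoined.

Two known ideas enter the proof. The Lie algebra $\g$, and the normal form in which it appears, are due to Vessiot and to Anderson, Fels and Vassiliou \cite{AFV} (see \cite{AF} for coverings). The assignment of a $2$-cocycle to a density that is invariant up to a total derivative comes from the theory of invariant Lagrangians \cite{LL,AP}. As far as we know, neither the resulting classification nor its special case for \eqref{hs} has been obtained before.

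The characteristic variables are introduced in section \ref{sec:2}. The general classification (Proposition \ref{pro:1}) is proved in section \ref{sec:3}, and it is made explicit for the HS equation (Proposition \ref{pro:2}) in section \ref{sec:4}. In section \ref{sec:5} it is extended to nonlocal conservation laws and to all Darboux integrable systems (Proposition \ref{pro:3}). Section \ref{sec:6} contains the conclusions, and the appendix treats the Calogero equation.

\section{Characteristic variables for the HS equation}\label{sec:2}
We use $x,t,u,u_{kx},u_{kt}$ $(k\geq1)$ as coordinates on the prolonged equation \eqref{hs}, and write $D_x,D_t$ for the total derivatives. All functions are smooth and depend on finitely many coordinates. A \emph{conservation law} is a form $\omega=F\dd x+J\dd t$ with $D_tF=D_xJ$. It is \emph{trivial} if $\omega=\dd R=(D_xR)\dd x+(D_tR)\dd t$ for some function $R$. Two laws are equivalent if their difference is trivial, and $\CL$ denotes the space of equivalence classes.

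Our considerations are local. A \emph{box} is a product of open intervals, one for each coordinate, all but finitely many of them equal to $\mathbb{R}$. For the HS equation we work in the open dense set $u_xu_{2x}\neq0$.

Put
\[
T=D_t-2uD_x,\qquad v=-Tu=2uu_x-u_t,\qquad \sigma=Tv .
\]
Then \eqref{hs} reads $Tu_x=u_x^2$, or equivalently $D_xv=u_x^2$. From $[D_x,T]=-2u_xD_x$ we get $D_x\sigma=T(u_x^2)-2u_x^3=0$. Next, as in the linearization of \cite{Mor04}, put
\[
y=-u_x^{-1}-t,\qquad Y=u_x^2u_{2x}^{-1}D_x,\qquad \rho=Yv=u_x^4u_{2x}^{-1}.
\]
We have $Yy=Tt=1$ and $Yt=Ty=0$. The commutator $[Y,T]$ is a multiple of $D_x$ that annihilates $y$, so it vanishes. It follows that $T\rho=Y\sigma=0$. For any function $R$,
\[
\dd R=(YR)\dd y+(TR)\dd t,\qquad\text{and}\qquad \rho\,\dd y=u_x^2(\dd x+2u\,\dd t).
\]
Thus a conservation law is a form $P\dd y+Q\dd t$ with $TP=YQ$.

\begin{lem}\label{lem:1}
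Let $\rho_k=Y^k\rho$, $\sigma_k=T^k\sigma$ $(k\geq0)$ and
\[
a_0=v,\qquad a_1=-u-tv,\qquad a_2=x+2tu+t^2v .
\]
Then $(y,\rho_k;\,a_0,a_1,a_2;\,t,\sigma_k)$ are coordinates, in which
\begin{equation}\label{hssplit}
Y=\partial_y+\sum_{k\geq0}\rho_{k+1}\partial_{\rho_k}+\rho\sum_{j=0}^2y^j\partial_{a_j},\qquad
T=\partial_t+\sum_{k\geq0}\sigma_{k+1}\partial_{\sigma_k}+\sigma\sum_{j=0}^2(-t)^j\partial_{a_j}.
\end{equation}
\end{lem}
\begin{proof}
The change of variables is triangular: $y$ replaces $u_x$, $\rho_k$ replaces $u_{(k+2)x}$, $(a_0,a_1,a_2)$ replace $(u_t,u,x)$, and $\sigma_k$ replaces $u_{(k+2)t}$. Formulae \eqref{hssplit} follow from
\[
Y(v,u,x)=\rho\,\bigl(1,\,-(y+t),\,(y+t)^2\bigr),\qquad T(v,u,x)=(\sigma,\,-v,\,-2u).
\]
\end{proof}

Since $r_2=\rho^{-1}$ and $r_{k+1}=\rho^{-1}Yr_k$, the functions of $y,\rho_0,\rho_1,\dots$ are the same as the functions of $y,r_2,r_3,\dots$.

\section{Conservation laws of split systems}\label{sec:3}
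To cover nonlocal variables as well, we allow the translations $\partial_{a_j}$ in \eqref{hssplit} to be replaced by the invariant vector fields of any Lie group. Repeated upper and lower indices are summed.

Consider a box with three groups of coordinates $(m,z,\xi)$. The group $m$ consists of $y$, finitely many variables $p^j$, and finitely many chains $\rho^\mu_0,\rho^\mu_1,\dots$. Similarly $\xi$ consists of $t$, finitely many $q^j$, and finitely many chains $\sigma^\nu_0,\sigma^\nu_1,\dots$. Let $\F$ be the space of all functions, $\F_+$ that of the functions of $m$, and $\F_-$ that of the functions of $\xi$.

The group $z$ has $n\geq0$ coordinates, and the $z$-space carries two frames $e_1,\dots,e_n$ and $\bar e_1,\dots,\bar e_n$. Each frame spans a real Lie algebra, and
\[
[e_i,\bar e_j]=0,\qquad [e_i,e_j]=c_{ij}^ke_k .
\]
The Lie algebra spanned by the $e_i$ is denoted by $\g$. The total derivatives are assumed to be
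\begin{equation}\label{split}
\begin{aligned}
Y&=\partial_y+b^j\partial_{p^j}+\sum\rho^\mu_{k+1}\partial_{\rho^\mu_k}+A^i\bar e_i, && b^j,A^i\in\F_+,\\
T&=\partial_t+\tilde b^j\partial_{q^j}+\sum\sigma^\nu_{k+1}\partial_{\sigma^\nu_k}+B^ie_i, && \tilde b^j,B^i\in\F_- .
\end{aligned}
\end{equation}

Let $\A_+$ be the Lie algebra of the fields $V+f^i\bar e_i$, where $V$ is a vector field on the $m$-space and $f^i\in\F_+$. Define $\A_-$ in the same way with $\xi$, $\F_-$ and $e_i$. Then $Y\in\A_+$, $T\in\A_-$ and $[\A_+,\A_-]=0$. A field in $\A_+$ has \emph{height} at least $N$ if it is a (possibly infinite) combination of the $\partial_{\rho^\mu_k}$ with $k\geq N$, and likewise in $\A_-$.

We call \eqref{split} a \emph{split system} if it satisfies the following generating condition.
\begin{itemize}
\item[(G)] If a Lie subalgebra of $\A_+$ is an $\F_+$-module, and contains $Y$ and all fields of sufficiently large height, then it equals $\A_+$. The same holds for $\A_-$, $\F_-$ and $T$.
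\end{itemize}

\begin{lem}\label{lem:2}
Suppose that $m=(y,\rho_0,\rho_1,\dots)$ and $A^i\bar e_i=\rho_0\zeta$ with $\zeta=\sum_{i=1}^l\alpha_i(y)\bar e_i$. If the Wronskian of $\alpha_1,\dots,\alpha_l$ vanishes nowhere, and $\bar e_1,\dots,\bar e_l$ generate the Lie algebra spanned by the whole frame $\bar e_i$, then $\A_+$ satisfies (G). The analogous statement holds for $\A_-$.
\end{lem}
\begin{proof}
Since $[\partial_{\rho_{k+1}},Y]=\partial_{\rho_k}$ and $[\partial_{\rho_0},Y]=\zeta$, a subalgebra as in (G) contains all $\partial_{\rho_k}$ and $\zeta$. It then contains $\partial_y=Y-\rho_0\zeta-\sum\rho_{k+1}\partial_{\rho_k}$, and so all $y$-derivatives of $\zeta$. By the Wronskian condition it contains $\bar e_1,\dots,\bar e_l$, hence every $\bar e_i$.
\end{proof}

In particular the HS equation is a split system, with $e_j=\bar e_j=\partial_{a_j}$ and $\g=\mathbb{R}^3$.

\begin{lem}\label{lem:3}
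For a split system, $\ker Y=\F_-$ and $\ker T=\F_+$.
\end{lem}
\begin{proof}
Let $YF=0$. The fields in $\A_+$ that annihilate $F$ form a subalgebra as in (G). So all fields in $\A_+$ annihilate $F$, which means $F\in\F_-$. The converse is clear, and $T$ is treated in the same way.
\end{proof}

The elements of $\F_\pm$ are therefore the characteristic \emph{integrals}. Each pair $f\in\F_+$, $g\in\F_-$ gives a conservation law $\iota(f,g)=f\dd y+g\,\dd t$.

Recall that $H^1(\g)$ consists of the constant vectors $\lambda$ with $c^k_{ij}\lambda_k=0$. The space $H^2(\g)$ consists of the skew constant matrices $\gamma$ with $c_{ij}^l\gamma_{lk}+c_{jk}^l\gamma_{li}+c_{ki}^l\gamma_{lj}=0$ (cocycles), modulo those of the form $c^k_{ij}\lambda_k$ (coboundaries). If a $1$-form or $2$-form on the $z$-space has constant values on the frame $e_i$, then it is closed exactly when these values satisfy the corresponding identity. We write $\dd_z$ for the exterior differential in $z$.

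\begin{prop}\label{pro:1}
For every split system there is an exact sequence
\begin{equation}\label{exact}
0\longrightarrow H^1(\g)\longrightarrow \frac{\F_+}{Y\F_+}\oplus\frac{\F_-}{T\F_-}
\stackrel{\iota}{\longrightarrow}\CL\stackrel{\kappa}{\longrightarrow}H^2(\g)\longrightarrow0 .
\end{equation}
The first map sends $\lambda$ to $(Y\ell,T\ell)$, where $\ell(z)$ satisfies $e_i\ell=\lambda_i$. The map $\kappa$ is defined by \eqref{gamma} below, and a law with any prescribed value of $\kappa$ is given by \eqref{theta}.
\end{prop}
\begin{proof}
\emph{Step 1: definition of $\kappa$.} Let $\omega=P\dd y+Q\dd t$ with $TP=YQ$, and consider
\[
\mathcal{N}=\{V\in\A_-:\ VP\in Y\F\}.
\]
Since $Y$ commutes with $\A_-$ and annihilates $\F_-$, the set $\mathcal{N}$ is a Lie subalgebra and an $\F_-$-module. It contains $T$ because $TP=YQ$. It contains all fields of large height because they annihilate $P$. By (G), $\mathcal{N}=\A_-$. Hence there are functions $R_i$ and $U_\alpha$ with
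\begin{equation}\label{descent}
e_iP=YR_i,\qquad \partial P/\partial\xi^\alpha=YU_\alpha .
\end{equation}
Put
\begin{equation}\label{gamma}
\gamma_{ij}=e_iR_j-e_jR_i-c_{ij}^kR_k .
\end{equation}
Then $Y\gamma_{ij}=([e_i,e_j]-c^k_{ij}e_k)P=0$, so $\gamma_{ij}\in\F_-$ by Lemma \ref{lem:3}.

Fix a point $\xi_*$, and let an asterisk denote the substitution $\xi=\xi_*$, which commutes with $Y$ and $e_i$. The $\gamma^*_{ij}$ are constants. They are the values on the frame of $\dd_z\eta$, where $\eta(e_i)=R_i^*$, so they form a cocycle. Define $\kappa(\omega)$ to be its class.

The $R_i$ are unique up to elements of $\F_-$, and these change $\gamma^*$ by a coboundary. If $\omega=\dd R$ we may take $R_i=e_iR$, and if $P\in\F_+$ we may take $R_i=0$. In both cases $\gamma=0$. Thus $\kappa$ is a well-defined linear map on $\CL$, and $\kappa\iota=0$.

\emph{Step 2: exactness at $\CL$.} Integrating the second relation in \eqref{descent} along a segment gives
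\[
P-P^*=Y\int_0^1\sum_\alpha(\xi^\alpha-\xi_*^\alpha)\,U_\alpha\bigl(m,z,\xi_*+s(\xi-\xi_*)\bigr)\,\dd s,
\]
where the sum is over the finitely many $\xi^\alpha$ that occur in $P$. Suppose $\kappa(\omega)=0$. After adding constants to the $R_i$ we have $\gamma^*=0$, that is, $\dd_z\eta=0$. The Poincar\'e lemma gives $R(m,z)$ with $R_i^*=e_iR$. Then $e_i(P^*-YR)=0$, so $f=P^*-YR\in\F_+$. Hence $\omega$ is equivalent to $f\dd y+g\,\dd t$ for some $g\in\F$. Since $Yg=Tf=0$, Lemma \ref{lem:3} gives $g\in\F_-$.

\emph{Step 3: $\kappa$ is onto.} Given a cocycle $\gamma$, let $\varpi$ be the closed $2$-form on the $z$-space with $\varpi(e_i,e_j)=\gamma_{ij}$. Write $\varpi=\dd_z\eta$ and put $R_j=\eta(e_j)$. Since $\bar e_i$ commutes with all $e_j$, it preserves $\varpi$. The Lie derivative of $\eta$ along $\bar e_i$ is therefore closed, say equal to $\dd_zS_i$. Evaluating it on $e_j$ gives $\bar e_iR_j=e_jS_i$. Put
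\begin{equation}\label{theta}
\theta_\gamma=A^iS_i\,\dd y+B^jR_j\,\dd t .
\end{equation}
Then $e_j(A^iS_i)=YR_j$, and so $T(A^iS_i)=B^jYR_j=Y(B^jR_j)$. Thus $\theta_\gamma$ is a conservation law, and $\kappa(\theta_\gamma)$ is the class of $\gamma$.

\emph{Step 4: the kernel of $\iota$.} For $\lambda\in H^1(\g)$ the function $\ell$ exists by the Poincar\'e lemma, and it is unique up to a constant. The $\bar e_i\ell$ are constant because $e_j\bar e_i\ell=\bar e_i\lambda_j=0$. Hence $Y\ell\in\F_+$ and $T\ell\in\F_-$, and $\iota(Y\ell,T\ell)=\dd\ell$ is trivial. If $Y\ell=YF_+$ with $F_+\in\F_+$, then $\ell-F_+\in\F_-$. This forces $\ell$ to be constant, so the first map is injective.

Conversely, let $YF=f\in\F_+$ and $TF=g\in\F_-$. For $V\in\A_-$ we have $YVF=Vf=0$, so $VF\in\F_-$. Similarly $\bar e_jF\in\F_+$. Each $e_i$ is a combination of the $\bar e_j$ with coefficients depending on $z$ only. So $e_iF$ lies in $\F_-$ and is independent of $\xi$, and hence is a constant $\lambda_i$. Moreover $c^k_{ij}\lambda_k=[e_i,e_j]F=0$.

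Now $F-\ell$ is independent of $z$, and its $\xi$-derivatives lie in $\F_-$. Therefore $F=\ell+F_++F_-$ with $F_\pm\in\F_\pm$, and $(f,g)=(Y\ell+YF_+,\,T\ell+TF_-)$.
\end{proof}

We call a conservation law \emph{exceptional} if $\kappa(\omega)\neq0$, that is, if it is not equivalent to one given by integrals.

\section{All conserved densities of the HS equation}\label{sec:4}
For the HS equation, $H^1(\g)$ and $H^2(\g)$ both have dimension three. It remains to write down three exceptional laws.

A form $F(\dd x+2u\,\dd t)+K\dd t$ is a conservation law exactly when $TF-2u_xF=D_xK$. Using $Tx=-2u$, $Tu=-v$, $Tu_x=u_x^2$ and $D_xv=u_x^2$, one checks this identity for
\begin{equation}\label{three}
\begin{aligned}
F_1&=uu_x^2, & K_1&=-\tfrac12v^2,\\
F_2&=(x+2tu)u_x^2, & K_2&=-tv^2,\\
F_3&=(tx+t^2u)u_x^2-u,\qquad & K_3&=xv+u^2-\tfrac12t^2v^2 .
\end{aligned}
\end{equation}
Denote these laws by $\Theta_1,\Theta_2,\Theta_3$. Up to sign, $F_1$ is the familiar Hamiltonian density \cite{HZ}. Since $\dd x+2u\,\dd t=(Yx)\dd y$, the $\dd y$-components of the three laws are
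\[
P_1=u\,Yv,\qquad P_2=(x+2tu)\,Yv,\qquad P_3=(tx+t^2u)\,Yv-u\,Yx .
\]

The functions $x,u,v$ are linear in $z=(a_0,a_1,a_2)$, with coefficients depending on $t$. For two such linear functions $b,c$ we have $e_i(b\,Yc)=Y(c\,e_ib)$, so the cocycle \eqref{gamma} of $b\,Yc$ is $\dd_zc\wedge\dd_zb$. This gives
\[
\kappa(\Theta_1)=-\dd_za_0\wedge\dd_za_1,\qquad
\kappa(\Theta_2)=\dd_za_0\wedge\dd_za_2,\qquad
\kappa(\Theta_3)=-\dd_za_1\wedge\dd_za_2,
\]
which is a basis of $H^2(\mathbb{R}^3)$.

Let $\delta_\rho=\sum(-Y)^k\partial_{\rho_k}$ and $\delta_\sigma=\sum(-T)^k\partial_{\sigma_k}$ be the Euler operators on $\F_+$ and $\F_-$. On a box their kernels are $Y\F_+$ and $T\F_-$, by the usual lowering of the order (cf.\ \cite{Olv}). Applying Proposition \ref{pro:1}, with $f=\rho G$ and $\ell=\lambda_0a_0+\lambda_1a_1+\lambda_2a_2$, we arrive at the following classification.

\begin{prop}\label{pro:2}
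On any box in the coordinates of Lemma \ref{lem:1}, every conservation law of the HS equation is equivalent to
\begin{equation}\label{normal}
u_x^2\,G(u_x^{-1}+t,\,r_2,\dots,r_N)\,(\dd x+2u\,\dd t)+g(t,\sigma_0,\dots,\sigma_N)\,\dd t+c_1\Theta_1+c_2\Theta_2+c_3\Theta_3
\end{equation}
for some $N$, smooth functions $G,g$ and constants $c_1,c_2,c_3$. Every form \eqref{normal} is a conservation law. It is trivial if and only if $c_1=c_2=c_3=0$ and
\[
\delta_\rho(\rho G)=\pi(y),\qquad \delta_\sigma g=\pi(-t)
\]
for one and the same polynomial $\pi$ of degree at most two.
\end{prop}

We now compare this with the densities of \cite{Wang,TL}, none of whose local families involves $x$, $t$ or $t$-derivatives.

\begin{cor}\label{cor:1}
(i) Locally, every conserved density $F(u,u_x,\dots,u_{nx})$ has the form
\[
F=u_x^2G(r_2,\dots,r_N)+b_0+b_1uu_x^2+b_2u_x^{-1}+D_xR_0(u,u_x,\dots)
\]
with constants $b_0,b_1,b_2$.

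(ii) The second family of \cite{TL} consists of the densities $H=r_1^{-2}h(r_1,\dots,r_n)$ with $\partial h/\partial r_1=r_1^2D_xQ(r_1,\dots,r_{n-1})$. Each of them differs from some $u_x^2G(r_2,\dots,r_n)$ by a total $x$-derivative of a function of the $r_k$.
\end{cor}
\begin{proof}
(i) In the coordinates $(x,t,u,u_{kx},v,\sigma_k)$, the partial derivatives $\partial_x$, $\partial_v$ and $\tau=\partial_t$ commute with $D_x$ and $Y$. Write $\equiv$ for equality modulo $Y\F$. Proposition \ref{pro:2} gives $F\,Yx\equiv f+\sum c_iP_i$ with $f\in\F_+$. We have
\[
\tau(F\,Yx)=0,\quad \tau f=-f_y,\quad \tau P_1=0,\quad \tau P_2=2P_1,\quad \tau P_3=P_2,
\]
so $-f_y+2c_2P_1+c_3P_2\equiv0$. Hence the law $-f_y\dd y+2c_2\Theta_1+c_3\Theta_2$ is equivalent to one of the form $g\,\dd t$, and $g\in\ker Y=\F_-$.

The triviality criterion now gives $c_2=c_3=0$ and $f_y\in\pi(y)\rho+Y\F_+$. Integrate in $y$ and use $y^j\rho=Ya_j$ for $j\leq2$. We obtain $f\equiv f_0(\rho_0,\rho_1,\dots)+c\,y^3\rho$, where $y^3\rho\equiv(y+t)^3\rho=-u_x^{-1}Yx$. Therefore
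\[
F=u_x^2G(r_2,\dots,r_N)+c_1uu_x^2-cu_x^{-1}+D_xR,\qquad R\in\F .
\]
Here $D_xR$ depends only on $u,u_x,\dots$, so $\partial_xR$ and $\partial_vR$ lie in $\ker D_x=\F_-$. Fixing $t$ and the $\sigma_k$, we may take $R=b_0x+bv+R_0(u,u_x,\dots)$. The term $bD_xv=bu_x^2$ is absorbed into $G$.

(ii) On functions of the $r_k$, the operator $r_1^2D_x=\sum r_{k+1}\partial_{r_k}$ commutes with $\partial_{r_1}$. Choose $\tilde Q$ with $\partial\tilde Q/\partial r_1=Q$. Then $G=h-r_1^2D_x\tilde Q$ is independent of $r_1$, and $H=u_x^2G+D_x\tilde Q$.
\end{proof}

Part (ii) answers the question in \cite{TL} about the second family. Its variational derivatives are those of the first family, so it generates the same symmetries, with the same commutators.

\medskip\noindent\textbf{Remark:} The appendix of \cite{TL} imposes $v_t=2uv_x$, which is the constraint $\sigma=0$. The constrained system is split, with $m=(y,a_0,a_1,a_2,\rho_k)$, $\xi=t$ and $n=0$; condition (G) is checked as in Lemma \ref{lem:2}. So all its conservation laws are equivalent to $u_x^2G(y,a_0,a_1,a_2,r_2,\dots,r_N)(\dd x+2u\,\dd t)$.

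\section{Nonlocal conservation laws and Darboux integrable systems}\label{sec:5}
A finite-dimensional \emph{covering} \cite{KV} adjoins finitely many variables, whose $x$- and $t$-derivatives are prescribed in a compatible way. This includes iterated potentials and the pseudopotentials of Lax pairs. Nonlocal conservation laws are the conservation laws of a covering.

By Lemma \ref{lem:1}, the total derivatives on any such covering of the HS equation are commuting fields of the form
\begin{equation}\label{darboux}
Y=\partial_y+\sum\rho^\mu_{k+1}\partial_{\rho^\mu_k}+\sum_{i=1}^d\varphi^i\partial_{w^i},\qquad
T=\partial_t+\sum\sigma^\nu_{k+1}\partial_{\sigma^\nu_k}+\sum_{i=1}^d\tilde\varphi^i\partial_{w^i},
\end{equation}
where $\varphi^i,\tilde\varphi^i$ may depend on all the variables. Such a system is \emph{irreducible} if, on every open set, a function annihilated by both $Y$ and $T$ is locally constant.

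The form \eqref{darboux} also includes every Darboux integrable system
\[
\mathbf{u}_{yt}=\mathbf{f}(y,t,\mathbf{u},\mathbf{u}_y,\mathbf{u}_t),\qquad \mathbf{u}\in\mathbb{R}^r .
\]
Darboux integrability means \cite{Sta} that in each direction there are $r$ integrals whose gradients with respect to their highest derivatives are independent. Differentiate the integrals to a common order and call them $\rho^\mu_0$ and $\sigma^\nu_0$. These and their derivatives replace all high derivatives of $\mathbf{u}$, and the remaining variables are the $w^i$. Such a system is irreducible, because a function annihilated by $Y$ and $T$ cannot depend on any derivative of $\mathbf{u}$, and then not on $\mathbf{u},y,t$ either.

\subsection{Reduction to split form}
The first assertion below is a version of the normal form of \cite{AFV}, in which $\g$ is called the Vessiot algebra. We include a proof, since condition (G) is also needed.

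\begin{prop}\label{pro:3}
Near every point of an open dense set, an irreducible system \eqref{darboux} is a split system in suitable coordinates. Consequently, near generic points, the sequence \eqref{exact} describes all conservation laws of any irreducible finite-dimensional covering of the HS equation, and of any Darboux integrable system.
\end{prop}
\begin{proof}
\emph{Step 1: two commuting Lie algebras.} Choose $N$ larger than every index $k$ of a variable $\rho^\mu_k$ or $\sigma^\nu_k$ occurring in $\varphi^i,\tilde\varphi^i$. Let $M$ be the finite-dimensional space with coordinates $y,t,w^i,\rho^\mu_k,\sigma^\nu_k$ $(k\leq N)$. Deleting the terms with $k\geq N$ from \eqref{darboux} gives fields $Y_N,T_N$ on $M$.

Let $\mathfrak{L}_+$ be the real Lie algebra generated by $Y_N$ and the fields $X_\mu=\partial_{\rho^\mu_N}$. Let $\mathfrak{L}_-$ be generated by $T_N$ and the $\partial_{\sigma^\nu_N}$. By the choice of $N$ and $[Y,T]=0$, we have $[\mathfrak{L}_+,\mathfrak{L}_-]=0$.

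On an open dense set, the distributions $\Delta_\pm$ spanned by $\mathfrak{L}_\pm$ and their sum have locally constant rank, and so are integrable. A first integral of the sum is annihilated by $Y$ and $T$. By irreducibility, the sum is the whole tangent bundle.

Hence there are local coordinates $(m,z,\xi)$ on $M$, centred at $(m_*,z_*,\xi_*)$, such that $m$ is a complete set of first integrals of $\Delta_-$ and $\xi$ is one of $\Delta_+$. We include $y,\rho^\mu_k$ in $m$ and $t,\sigma^\nu_k$ in $\xi$.

\emph{Step 2: separation of variables.} Since $\mathfrak{L}_+$ commutes with $\mathfrak{L}_-$, it maps functions of $m$ to functions of $m$. So there are combinations $V_a$ of elements of $\mathfrak{L}_+$, with coefficients depending on $m$, such that $V_am^b=\delta_a^b$.

For a small constant vector $h$, let $\Phi_h$ be the time-one flow of $h^aV_a$. It shifts $m$ by $h$, fixes $\xi$, and preserves every element of $\mathfrak{L}_-$. Define $\Psi_{h'}$ in the same way from $\mathfrak{L}_-$. These flows commute. Introduce new coordinates by assigning $(m,z,\xi)$ to the point
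\[
\Phi_{m-m_*}\Psi_{\xi-\xi_*}(m_*,z,\xi_*).
\]
The functions $m$ and $\xi$ are unchanged. The fields of $\mathfrak{L}_-$ are tangent to $m=\mathrm{const}$ and are preserved by $\Phi_h$, so their new components are independent of $m$. Since the flows commute, the components of the fields of $\mathfrak{L}_+$ are likewise independent of $\xi$.

\emph{Step 3: the frames.} For $V\in\mathfrak{L}_+$ and fixed $m$, the $z$-component of $V$ is a vector field on the $z$-space. Let $\bar\g$ be the real span of all these fields, and define $\g$ in the same way from $\mathfrak{L}_-$. By Step 2, $[\mathfrak{L}_+,\mathfrak{L}_-]=0$ implies $[\g,\bar\g]=0$. Both $\g$ and $\bar\g$ span the tangent space at every point of the $z$-space, whose dimension we denote by $n$.

A field commuting with such a spanning family is determined by its value at one point, because its zero set is both open and closed. So the centralizer of $\bar\g$ has dimension at most $n$, and must equal $\g$. Thus $\g$ is an $n$-dimensional Lie algebra, and a basis $e_i$ of it is a frame. The same holds for $\bar\g$, with a basis $\bar e_i$. It follows that $\mathfrak{L}_\pm\subset\A_\pm$.

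\emph{Step 4: condition (G).} Adjoin the variables with $k>N$ to $m$ and $\xi$. Then
\[
Y=Y_N+\rho^\mu_{N+1}X_\mu+\sum_{k>N}\rho^\mu_{k+1}\partial_{\rho^\mu_k}
\]
has the form \eqref{split}. By repeated commutation with $Y$, a subalgebra as in (G) contains all $\partial_{\rho^\mu_k}$ with $k>N$, and all $X_\mu$. It therefore contains $Y_N$ and $\mathfrak{L}_+$.

On a small box, finitely many elements of $\mathfrak{L}_+$ form a frame of $\Delta_+$. Their components with respect to $\partial_{m^a},\bar e_i$ depend on $m$ only. So the subalgebra contains all $\partial_{m^a}$ and $\bar e_i$, and equals $\A_+$. The argument for $T$ is the same.
\end{proof}

Near generic points, then, all conservation laws of a Darboux integrable system come from its integrals \emph{if and only if} $H^2(\g)=0$. By Whitehead's second lemma \cite{Wei}, this holds whenever $\g$ is semisimple. The Liouville equation has $\g=\mathfrak{sl}_2$ \cite{AFV}, which accounts for Sakovich's result.

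\subsection{Iterated potentials of the exceptional laws}
Let $\mathfrak{f}$ be the free Lie algebra on three generators, let $\mathfrak{f}^s$ be its lower central series with $\mathfrak{f}^1=\mathfrak{f}$, and put $\mathfrak{n}_s=\mathfrak{f}/\mathfrak{f}^{s+1}$. On the simply connected group of $\mathfrak{n}_s$, take exponential coordinates $z$ associated with a graded basis. Let $e_0,e_1,e_2$ and $\bar e_0,\bar e_1,\bar e_2$ be the left- and right-invariant fields of the generators.

In \eqref{hssplit}, replace $\partial_{a_j}$ by $\bar e_j$ in $Y$ and by $e_j$ in $T$. By Lemma \ref{lem:2} the result is a split system $\mathcal{E}_s$. The coordinates of degree one are the $a_j$, so $\mathcal{E}_s$ is a covering of the HS equation $\mathcal{E}_1$.

Let $z^i$ be a coordinate of top degree on $\mathcal{E}_{s+1}$. The elements of top degree are central, so $\dd z^i$ is a conservation law of $\mathcal{E}_s$. In \eqref{descent} we may take $R_j=e_jz^i$, and then \eqref{gamma} gives $\gamma_{jk}=c^i_{jk}$. These are the cocycles of the central extension $\mathfrak{n}_{s+1}\to\mathfrak{n}_s$. By Hopf's formula \cite{Wei} they form a basis of $H^2(\mathfrak{n}_s)\cong(\mathfrak{f}^{s+1}/\mathfrak{f}^{s+2})^*$. Witt's formula for the dimension of this space gives the following.

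\begin{cor}
The covering $\mathcal{E}_{s+1}$ arises from $\mathcal{E}_s$ by adjoining potentials for a basis of the conservation laws modulo integrals. The number of these laws is
\[
\frac1{s+1}\sum_{d\mid s+1}\mu(d)\,3^{(s+1)/d}=3,\ 8,\ 18,\ 48,\ \dots\qquad(s=1,2,3,4,\dots),
\]
where $\mu$ is the M\"obius function. In particular, the process never terminates.
\end{cor}

\section{Conclusions}\label{sec:6}
The conservation laws of the HS equation have two sources. The laws with arbitrary functions come from its two families of characteristic integrals, and the three remaining ones come from the central extensions of its Vessiot algebra. The same description holds in every irreducible finite-dimensional covering, and for every Darboux integrable system.

All our statements are local. They concern the set $u_xu_{2x}\neq0$ for the HS equation, and generic points for coverings. We have not decided which of the laws \eqref{normal} extend smoothly to the whole equation, and we have not treated the symmetry part of the problem in \cite{TL}. It would also be interesting to know whether \eqref{exact} has an analogue for Darboux integrable lattice equations.

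\appendix
\section{Conservation laws of the Calogero equation}
Consider the equation \cite{Cal,Pav}
\begin{equation}\label{cal}
u_{xt}=2uu_{2x}+\Phi(u_x),
\end{equation}
with $\Phi$ real analytic, in the region $\Phi(u_x)u_{2x}\neq0$. Write $u_x=\phi(s)$, where $\phi'=\Phi(\phi)$, and let $\psi(s)$ be a nonzero solution of $\psi'=-2\phi\psi$. Put
\[
T=D_t-2uD_x,\qquad Y=\Phi(u_x)u_{2x}^{-1}D_x,\qquad y=s-t,\qquad \rho=\frac{Yx}{\psi(y+t)} .
\]
As in section \ref{sec:2}, $Ty=0$, $Yy=1$ and $[Y,T]=0$. From $TYx=-2Yu=-2\phi\,Yx$ we get $T\rho=0$. The functions $y$, $t$, $\rho_k=Y^k\rho$ and $x_k=T^kx$ are coordinates, by the same triangularity as in Lemma \ref{lem:1}, and
\[
Y=\partial_y+\sum_{k\geq0}\rho_{k+1}\partial_{\rho_k}+\rho\sum_{k\geq0}\psi^{(k)}(y+t)\,\partial_{x_k},\qquad
T=\partial_t+\sum_{k\geq0}x_{k+1}\partial_{x_k}.
\]
The kernel of $T$ is the space $\F_+$ of functions of $y$ and the $\rho_k$.

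\begin{prop}
(i) Suppose that $\psi$ satisfies a homogeneous linear ordinary differential equation with constant coefficients, and let $n$ be the least order of such an equation. Then \eqref{cal} is locally a split system with $\g=\mathbb{R}^n$. Its conservation laws modulo integrals form a space of dimension $n(n-1)/2$.

(ii) Otherwise, every conservation law of \eqref{cal} is locally equivalent to
\[
\Bigl(f+\rho\int_{t_*}^th(t')\,\psi(y+t')\,\dd t'\Bigr)\dd y+h(t)\,x\,\dd t
\]
with $f\in\F_+$ and a smooth function $h$. Every such form is a conservation law, and it is trivial if and only if $h=0$ and $f\in Y\F_+$.
\end{prop}
\begin{proof}
(i) Let $L(\dd/\dd s)\psi=0$ with $L$ monic of degree $n$. Then $\sigma=L(T)x$ satisfies $Y\sigma=0$. Take a fundamental system $\beta_1,\dots,\beta_n$ for $L$, and write $\psi(y+t)=\sum\alpha_i(y)\beta_i(t)$. The $\alpha_i$ solve the same equation. Their span contains $\psi^{(k)}(y+t_*)$ for $k<n$, and these are independent by the minimality of $n$. So the $\alpha_i$ are a fundamental system too.

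Define $z^i$ by $x_k=\sum z^i\beta_i^{(k)}(t)$ for $0\leq k<n$. Then $Yz^i=\rho\,\alpha_i(y)$. Variation of constants gives $Tz^i=\sigma\tilde\beta_i(t)$, where the $\tilde\beta_i$ form a fundamental system of the adjoint equation. Lemma \ref{lem:2} and Proposition \ref{pro:1} now apply.

(ii) Let $YF=0$. Considering the highest $\rho_k$ shows that $F$ is independent of all $\rho_k$. Then $F_y=0$ and $\sum\psi^{(k)}(y+t)F_{x_k}=0$. The derivatives of the analytic function $\psi$ are linearly independent on every interval, so $F$ depends on $t$ only.

The Euler operator $\delta=\sum(-T)^k\partial_{x_k}$ commutes with $Y$, and its kernel is $T\F$. If $TP=YQ$, then $Y\delta Q=\delta TP=0$, so $\delta Q=h(t)$ and $Q-hx\in T\F$. Subtracting a trivial law, we may take $Q=hx$. The condition $TP=YQ$ becomes $TP=h\rho\,\psi(y+t)$, whose general solution is the stated one.

If this law equals $\dd R$, then $h=\delta TR=0$. Hence $R\in\ker T=\F_+$ and $f=YR$. The converse is clear.
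\end{proof}

For the generalized HS equation, $\Phi=2u_x^2/l$ with $l\neq0$, we may take $\psi=|s|^l$. Case (i) occurs exactly when $l$ is a positive integer, and there are then $l(l+1)/2$ independent exceptional laws. For $l=2$ this is the number of laws in \eqref{three}.

\end{document}
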